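\documentclass[a4paper]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\Vert #1\Vert_{\sf tv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the stability of learned Sinkhorn semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In generative modeling the Sinkhorn transitions are learned by regression. The scheme used in practice, diffusion Schr\"odinger bridge matching, places a Markovian projection between consecutive Sinkhorn steps. We prove that this scheme is exponentially stable at every noise level and that its learning errors do not accumulate. For a strongly log-concave prior and arbitrary bounded data, the $n$-th iterate is within $A(\delta+e^{-\lambda n})^{1/6}$ of the Schr\"odinger bridge in total variation, for all $n$. Here $\delta$ is the root mean square drift error of one step, $A$ and $1/\lambda$ are polynomial in the parameters, and $\lambda$ does not depend on the dimension. The initial coupling need not have the prescribed marginals, and the learned drifts need no regularity. A second theorem treats two arbitrary bounded marginals. The Sinkhorn algorithm alone has no such property: one exponentially small error can stop it at a wrong coupling. The proofs combine a hypercontractive inequality for diffusions with bounded measurable drift and a Lyapunov function that is Lipschitz in total variation.
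\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropic optimal transport}
Let $\mu$ (the prior) and $\nu$ (the data) be probability measures on $\RR^d$ with finite second moments, and let $\Pi(\mu,\nu)$ be the set of their couplings. For a noise level $\eps>0$, the Schr\"odinger bridge $\PP$ is the minimizer over $\Pi(\mu,\nu)$ of
$$
P\longmapsto \frac1{2\eps}\int |x-y|^2\,dP+\Ent(P\,|\,\mu\otimes\nu).
$$
It is the only coupling of the form
\begin{equation}\label{bridge}
\PP=e^{\ell}\,(\mu\otimes\nu),\qquad \ell(x,y)=\ip xy/\eps-\varphi(x)-\psi(y),
\end{equation}
see \cite{nutz}. A Sinkhorn step keeps the conditional law of one coordinate given the other and resets the law of the conditioning coordinate. It therefore multiplies the current density by a function of one variable and conserves all cross ratios. This is why the limit has the form \eqref{bridge}. It is also why an error made in a learned transition is never repaired.

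\subsection{Background}
Exponential convergence of the exact Sinkhorn algorithm is known in many settings. Akyildiz, Del Moral and Miguez \cite{adm} obtain it from Lyapunov functions and contraction coefficients of time-varying Markov operators. Rates polynomial in $\eps$ are proved in \cite{cdv,ccgt}, and stability with respect to the marginals in \cite{ddd}. The survey \cite{dj} gives the control of numerical approximations, such as score matching, as a main motivation for this theory.

Learned Sinkhorn transitions were introduced in \cite{dsb} and were later observed to drift away from the bridge. Peluchetti \cite{pel} and Shi, De Bortoli, Campbell and Doucet \cite{shi} proposed instead to iterate Markovian projections, learning them alternately forward and backward in time. This is diffusion Schr\"odinger bridge matching. Kholkin et al.\ \cite{kho} showed that it interlaces Markovian projections with Sinkhorn steps, and named the exact version iterative proportional Markovian fitting. They proved weak convergence for bounded supports and exponential convergence in some Gaussian cases, and they conjectured convergence in general. They also report that errors do not accumulate in experiments.

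Outside the Gaussian case, the published rates that we know of concern exact projections started from an exact coupling. They are due to Sokolov and Korotin \cite{sk} on finite spaces, and to Gentiloni Silveri, Conforti and Durmus \cite{gcd} for (weakly) log-concave marginals and a large time horizon. The latter authors leave open both short horizons and approximation errors. For diffusion models, which need only one regression, polynomial guarantees under mean square errors go back to \cite{chen} and related work. The additional difficulty here is that each regression is trained on the output of the previous one.

\subsection{Contributions}
\begin{itemize}
\item {\em Time-uniform polynomial estimates.} For a strongly log-concave prior and any bounded data, bridge matching converges exponentially, for every $\eps$, to a neighborhood of the bridge whose size is polynomial in the learning error (Theorem~\ref{thL}).
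\item {\em Two bounded marginals.} The same holds with no convexity at all, with constants exponential in $1/\eps$ (Theorem~\ref{thB}). With zero error, both theorems give exponential convergence of the exact algorithm of \cite{kho} from initial couplings with a wrong marginal.
\item {\em A separation from Sinkhorn.} With the same initial coupling and error model, the Sinkhorn algorithm can be stopped at a fixed distance from the bridge by one exponentially small error (Proposition~\ref{propS}).
\end{itemize}
As in \cite{adm}, the marginals are controlled by a contraction coefficient that is uniform along the iteration. In our setting the transitions are only measurable and are not of Schr\"odinger type. The uniformity comes from a dimension-free hypercontractive inequality (Proposition~\ref{propH}).

\subsection{Outline of the article}
Section~\ref{sec2} defines the algorithm and states the results. Section~\ref{sec3} treats the contraction of learned transitions. Section~\ref{sec4} constructs the Lyapunov function and proves the theorems. Section~\ref{sec5} contains examples. The appendices prove an auxiliary entropy dissipation estimate.

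\subsection{Some basic notation}
We write $\Ent(p\,|\,q)$ for relative entropy, $I(\cdot\,;\cdot\,|\,\cdot)$ for conditional mutual information, and $\tv{p-q}=\sup_A|p(A)-q(A)|$. For a Markov kernel $K$, $\mu\times K$ is the joint law of input and output and $\mu K$ is the law of the output. The symbol $\flat$ exchanges the two coordinates. The variance of a random vector is the trace of its covariance. The letter $C\ge1$ denotes a universal constant that may change from line to line.

A probability $\mu=e^{-U}dx$ is $\alpha$-strongly log-concave if $U-\alpha|x|^2/2$ is convex. It then satisfies the Poincar\'e and log-Sobolev inequalities with constant $1/\alpha$, Talagrand's inequality $W_2^2(q,\mu)\le2\Ent(q\,|\,\mu)/\alpha$, and $\Var_\mu(x)\le d/\alpha$ \cite{bgl}. By Pr\'ekopa's theorem, $\mu*N(0,tI)$ is $\alpha/(1+\alpha t)$-strongly log-concave.

\section{Statement of main results}\label{sec2}

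Throughout, $\nu$ is carried by the closed ball $\BB$ of radius $R>0$ about the origin, and one of the following conditions holds.

\medskip\noindent
{\bf Condition (L).} {\it $\mu$ is centered and $\alpha$-strongly log-concave. We set $\kappa:=\alpha\eps^2/(\alpha\eps^2+R^2)$ and $c:=\kappa/16$.}

\smallskip\noindent
{\bf Condition (B).} {\it $\mu$ is carried by the ball of radius $R_0>0$ about the origin. We set $\varrho:=R_0R/\eps$ and $c:=e^{-6\varrho}$.}

\medskip\noindent
In both cases we take $\varphi(x)=\log\int e^{\ip xy/\eps-\psi(y)}\nu(dy)$ for every $x\in\RR^d$. This function is convex and $(R/\eps)$-Lipschitz, and $\psi$ is bounded on $\BB$.

\subsection{Markovian projections}
A {\em predictor} is a measurable map $m:[0,1[\,\times\RR^d\to\BB$. By Girsanov's theorem, the equation
\begin{equation}\label{sde}
d\xi_t=\frac{m_t(\xi_t)-\xi_t}{1-t}\,dt+\sqrt\eps\,dW_t
\end{equation}
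has a unique weak solution on $[0,1[$ from any initial law, and this solution is Markov. Let $K^m(x,\cdot)$ be the law of $\xi_1:=\lim_{t\uparrow1}\xi_t$ when $\xi_0=x$, with $\xi_1:=0$ if there is no limit. In the variables $r=t/(1-t)$ and $O_r=\xi_t/(1-t)$, the equation becomes
\begin{equation}\label{clock}
dO_r=m\,dr+\sqrt\eps\,dW'_r,\qquad O_0=\xi_0,\qquad |m|\le R .
\end{equation}
In particular $\xi_1\in\BB$. For two solutions with the same initial law and predictors $m,m'$, the relative entropy of the first path law with respect to the second on $[0,T]$ equals
\begin{equation}\label{gir}
\frac1{2\eps}\int_0^T\EE|m_t(\xi_t)-m'_t(\xi_t)|^2\,\frac{dt}{(1-t)^2}.
\end{equation}
This remains true when the predictors also depend on $\xi_0$.

Let $P$ be a probability on $\RR^d\times\BB$ with finite second moments. With $(X,Y)\sim P$ and an independent standard Brownian bridge $\mathsf b$, set
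$$
Z_t=(1-t)X+tY+\sqrt\eps\,\mathsf b_t,\qquad m^P_t(z)=\EE[Y\,|\,Z_t=z].
$$
The process $Z$ solves \eqref{sde} with the predictor $\EE[Y\,|\,X,Z_t]$. By the mimicking theorem \cite[Corollary 3.7]{bs} and uniqueness, the solution $\xi$ with predictor $m^P$ and $\xi_0\sim X$ has the same one-time marginals as $Z$. By Jensen's inequality its drift has $L^2$ norm at most $\Vert Y-X\Vert_2+\sqrt{\eps d/(1-t)}$. Hence $\xi_t$ converges as $t\uparrow1$, and
\begin{equation}\label{incr}
\Vert\xi_1-\xi_{1-u}\Vert_2\le u\Vert Y-X\Vert_2+3\sqrt{\eps du}.
\end{equation}
The {\em Markovian projection} $\Fa P$ is the law of $(\xi_0,\xi_1)$. It has the same marginals as $P$.

Suppose that $Y$ given $X=x$ has law $e^{\ell(x,y)}\nu(dy)$. Then $Y$ given $(X,Z_t)=(x,z)$ has law proportional to
$$
\exp\Big(\frac{2\ip zy-t|y|^2}{2\eps(1-t)}-\psi(y)\Big)\nu(dy),
$$
which does not depend on $x$. We call its mean $m^\star_t(z)$. Thus $Z$ is Markov in this case, and $\Fa\PP=\PP$.

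\subsection{Bridge matching semigroups}
Let $P_0$ have marginals $(\mu_0,\nu)$, with $\mu_0$ arbitrary. Bridge matching is the recursion
\begin{equation}\label{alg}
P_{2n+1}=\mu\times K_n,\qquad P_{2n+2}=(\nu\times B_n)^\flat .
\end{equation}
Here $K_n=K^{m_n}$ for a predictor $m_n$ fitted to $P_{2n}$, and $B_n$ is a Markov kernel fitted to $P_{2n+1}$. We denote by $(\mu_n,\nu)$ the marginals of $P_{2n}$, by $(\mu,\nu_n)$ those of $P_{2n+1}$, and by $B_n^\circ$ the conditional law of $X$ given $Y$ under $\Fa P_{2n+1}$. The exact algorithm takes $m_n=m^{P_{2n}}$ and $B_n=B^\circ_n$. If it starts from the law of $(Y+N(0,\eps I),Y)$, every projection acts trivially and \eqref{alg} is the Sinkhorn algorithm.

We use two ways of measuring errors.

\medskip\noindent
{\bf Condition $\mathcal E(\delta)$.} {\it For all $n$, $\Ent(\Fa P_{2n}\,|\,\mu_n\times K_n)\le\delta^2$ and $\Ent(\nu\times B_n\,|\,\nu\times B^\circ_n)\le\delta^2$.}

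\smallskip\noindent
{\bf Condition $\mathcal E'(\delta)$.} {\it For all $n$, $\tv{\Fa P_{2n}-\mu_n\times K_n}\le\delta$ and $\tv{\nu_n\times B_n-\nu_n\times B_n^\circ}\le\delta$.}

\medskip\noindent
By \eqref{gir}, the first entropy in $\mathcal E(\delta)$ is at most the excess risk of the regression,
\begin{equation}\label{risk}
\frac1{2\eps}\int_0^1\EE\big|(m_n)_t(Z_t)-m^{P_{2n}}_t(Z_t)\big|^2\frac{dt}{(1-t)^2},
\end{equation}
where $Z$ is built on $P_{2n}$. When $B_n$ is simulated from a learned backward drift, Girsanov's theorem likewise bounds the second entropy by the mean square error of that drift along the {\em simulated} paths. Condition $\mathcal E'(\delta)$ involves only the {\em training} laws. By Pinsker's inequality it holds when both excess risks are at most $2\delta^2$.

\subsection{Some stability theorems}

\begin{theo}\label{thL}
Assume {\rm(L)}, $\mathcal E(\delta)$ and $H_0:=\Ent(\mu_0\,|\,\mu)<\infty$. Set $\Gamma=d+(R^2+d/\alpha)/\eps$. Then, for every $n\ge0$,
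\begin{align}
\Ent(\mu_n\,|\,\mu)\vee\Ent(\nu\,|\,\nu_n)&\le e^{-\kappa^3n/C}H_0+C\delta^2/\kappa^3,\label{marg}\\
\tv{P_n-\PP}&\le C\,\Gamma^{1/2}\kappa^{-3/4}\Big(\delta+(1+H_0)\,e^{-\kappa^3n/C}\Big)^{1/6}.\label{main}
\end{align}
\end{theo}

\begin{theo}\label{thB}
Assume {\rm(B)} and $\mathcal E'(\delta)$, and that $\mu_0$ and all $B_n(y,\cdot)$ are carried by the ball of radius $R_0$. Set $\Gamma=d+(R^2+R_0^2)/\eps$. Then, for every $n\ge0$,
$$
\tv{P_n-\PP}\le C\,\Gamma^{1/2}e^{4\varrho}\Big(\delta+\exp\big(-e^{-6\varrho}n/C\big)\Big)^{1/6}.
$$
\end{theo}

Both theorems rest on the stability of approximate orbits of $\Fa$.

\begin{theo}\label{thO}
Assume {\rm(L)} or {\rm(B)}. Let $L^2\ge\int|x|^2d\mu$ and $\Gamma=d+(R^2+L^2)/\eps$. Let $Q_0,\dots,Q_{n+1}$ be probabilities on $\RR^d\times\BB$. Suppose that, for each $k\le n$, the marginals of $Q_k$ are within $\eta$ of $\mu$ and $\nu$ in total variation, $\int|x|^2dQ_k\le L^2$, and $\tv{Q_{k+1}-\Fa Q_k}\le\eta$. Then
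$$
\tv{Q_{n+1}-\PP}\le C\,(\Gamma/c)^{1/2}\,(\eta+e^{-cn})^{1/6}.
$$
\end{theo}

\begin{cor}\label{corT}
Assume {\rm(L)}, $\mathcal E'(\delta)$, $P_0\in\Pi(\mu,\nu)$ and $\sup_k\int|x|^2dP_k\le L^2$. With $\Gamma$ as in Theorem~\ref{thO},
$$
\tv{P_n-\PP}\le C\,(\Gamma/\kappa)^{1/2}\,(n\delta+e^{-\kappa n/16})^{1/6}.
$$
\end{cor}

\subsection{Illustrations and comments}
The data law is arbitrary. It may be discrete or carried by a manifold. The initial coupling may be deterministic, and so have infinite entropy with respect to $\PP$. The requirement that predictors take values in $\BB$ is harmless, since projecting onto $\BB$ can only decrease \eqref{risk}.

Theorem~\ref{thL} shows that polynomially many regressions of polynomial accuracy suffice, and that further iterations do no harm. It measures the backward error along simulated paths. Corollary~\ref{corT} uses training errors only and is still polynomial, but it is not uniform in $n$. Theorem~\ref{thB} has both properties, at the price of exponential constants. Section~\ref{slow} shows that an exponential number of iterations can be necessary under (B).

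We do not claim that the exponents $1/6$ and $\kappa^3$ are optimal. We also do not analyze the sample size or the time step needed to reach a given $\delta$.

\section{Contraction of Markov operators}\label{sec3}

\subsection{Hypercontractivity}

\begin{prop}\label{propH}
Assume {\rm(L)}. There is $p>2$, with $2/p\le1-\kappa^3/C$, such that for every predictor $m$ the kernel $K=K^m$ satisfies
\begin{equation}\label{hyper}
\Vert Kg\Vert_{L^p(\mu)}\le\Vert g\Vert_{L^2(\mu K)} .
\end{equation}
Consequently, every probability $Q$ on $\RR^d\times\BB$ with marginals $(q,q')$ satisfies
\begin{equation}\label{sdpi}
\Ent(q'\,|\,\mu K)\le(1-\kappa^3/C)\Ent(q\,|\,\mu)+2\Ent(Q\,|\,q\times K).
\end{equation}
\end{prop}

\begin{proof}
Let $r=\min\{\eps/(16R^2),1/(\alpha\eps)\}$, $\sigma^2=\eps r$ and $a=\alpha\sigma^2\in[\kappa/16,1]$. Let $H(x,\cdot)$ be the law of $O_r$ in \eqref{clock}, and let $S(x,\cdot)=N(x,\sigma^2I)$. By the Markov property, $K$ is $H$ followed by another Markov kernel. It is therefore enough to prove \eqref{hyper} for $H$ and bounded $g$.

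Since $R^2r/\eps\le1/16$, Girsanov's theorem and Pinsker's inequality give
\begin{equation}\label{close}
\tv{H(x,\cdot)-S(x,\cdot)}\le1/8 .
\end{equation}
The Girsanov density, in either direction, has $s$-th moment at most $e^{s(s-1)/32}$ for $s\ge1$. Take $\theta=a/20$ and $s=1+1/\theta$. H\"older's inequality gives, for $g\ge0$,
\begin{equation}\label{holder}
Hg\le e^{1/a}(Sg^{1+\theta})^{1/(1+\theta)},\qquad Sg\le e^{1/a}(Hg^{1+\theta})^{1/(1+\theta)}.
\end{equation}

{\em Step 1: a spectral gap.} Let $|g|\le M$, $f=Hg$ and $v(x)^2=Hg^2(x)-f(x)^2$. The function $f$ may be rough, so we replace it by a trimmed Gaussian mean. Fix a $C^1$ function $\chi$ with $\chi=0$ on $[0,1/4]$, $\chi=1$ on $[3/4,1]$ and $0\le\chi'\le3$. Set
$$
F_b(x)=S(x,\{g>b\}),\qquad h(x)=-M+\int_{-M}^M\chi(F_b(x))\,db .
$$
The functions $F_b$ are smooth and $|\nabla F_b|\le1/\sigma$. By Chebyshev's inequality and \eqref{close}, $F_b(x)\le1/4$ when $b>f(x)+\sqrt8\,v(x)$, and $F_b(x)\ge3/4$ when $b<f(x)-\sqrt8\,v(x)$. Hence
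$$
|h-f|\le\sqrt8\,v,\qquad|\nabla h|\le6\sqrt8\,v/\sigma .
$$
The Poincar\'e inequality gives $\Var_\mu f\le2\Var_\mu h+16\mu(v^2)\le C\mu(v^2)/a$. Also $\Var_{\mu H}g=\Var_\mu f+\mu(v^2)$. So there is a universal $C_1\ge1$ such that
\begin{equation}\label{gap}
\Vert Hg\Vert_{L^2(\mu)}\le e^{-a/C_1}\Vert g\Vert_{L^2(\mu H)}\qquad\text{whenever }\mu H(g)=0 .
\end{equation}

{\em Step 2: a defective inequality.} For $p_1>1$ and $p_2=1+(p_1-1)(1+a)$ we have
\begin{equation}\label{gross}
\Vert Sg\Vert_{L^{p_2}(\mu)}\le\Vert g\Vert_{L^{p_1}(\mu S)} .
\end{equation}
This is Gross's argument \cite{gross} along the heat flow. Take $g$ bounded above and away from zero. Let $\mu^t=\mu*N(0,tI)$, $g_t=g*N(0,(\sigma^2-t)I)$ and $\mathsf p(t)=1+(p_2-1)/(1+\alpha t)$. The derivative of $\log\Vert g_t\Vert_{L^{\mathsf p(t)}(\mu^t)}$ is a positive multiple of
$$
\frac{\mathsf p(\mathsf p-1)}2\,\mu^t\big(g_t^{\mathsf p-2}|\nabla g_t|^2\big)+\frac{\mathsf p'}{\mathsf p}\,\mu^t\Big(g_t^{\mathsf p}\log\frac{g_t^{\mathsf p}}{\mu^t(g_t^{\mathsf p})}\Big).
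$$
This is nonnegative by the log-Sobolev inequality for $\mu^t$, whose constant is $1/\alpha+t$. That proves \eqref{gross}.

Choose $p_1=2/(1+\theta)^2\ge2-a/5$. Then $(1+\theta)p_2\ge p_0:=2+a/2$. Apply the first bound in \eqref{holder}, then \eqref{gross} to $|g|^{1+\theta}$, then the second bound in \eqref{holder} and Jensen's inequality. This yields
\begin{equation}\label{defect}
\Vert Hg\Vert_{L^{p_0}(\mu)}\le e^{2/a}\Vert g\Vert_{L^2(\mu H)} .
\end{equation}

{\em Step 3: removal of the defect.} We use the classical principle that a spectral gap tightens a defective inequality \cite{bgl}. Let $\vartheta=a^2/(8C_1)$ and $1/p=(1-\vartheta)/2+\vartheta/p_0$. Then $p-2\le\vartheta a$ and $2/p\le1-\vartheta a/5$. Write $g=\mu H(g)+\bar g$. H\"older's inequality, \eqref{gap} and \eqref{defect} give
$$
\Vert H\bar g\Vert_{L^p(\mu)}\le e^{-a/(2C_1)}\Vert\bar g\Vert_{L^2(\mu H)} .
$$
For $p\ge2$, a constant $b$ and a centered variable $G$, we have $\Vert b+G\Vert_p^2\le b^2+(p-1)\Vert G\Vert_p^2$ \cite{rio}. Since $(p-1)e^{-a/C_1}\le1$, this proves \eqref{hyper}.

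Finally let $w$ be bounded and $g=e^{w/2}$. Two applications of the entropy inequality give
$$
\tfrac12q'(w)\le\Ent(Q\,|\,q\times K)+q(\log Kg)\le\Ent(Q\,|\,q\times K)+\tfrac1p\Ent(q\,|\,\mu)+\log\Vert Kg\Vert_{L^p(\mu)}.
$$
The last term is at most $\frac12\log\mu K(e^w)$. Optimizing over $w$ gives \eqref{sdpi}.
\end{proof}

\subsection{Dobrushin contraction coefficients}

\begin{lem}\label{lemD}
For every predictor $m$ and $|x|,|x'|\le R_0$, we have $\tv{K^m(x,\cdot)-K^m(x',\cdot)}\le1-e^{-4\varrho-2}$.
\end{lem}

\begin{proof}
Take $r=R_0/R$ and $\gamma=N(0,\eps rI)$. Let $D_x$ be the density with respect to $\gamma$ of the law of $O_r$ started at $x$. A Brownian motion started at $x$ with constant drift $-x/r$ has law $\gamma$ at time $r$. Girsanov's theorem therefore gives $\gamma(-\log D_x)\le r(R_0/r+R)^2/(2\eps)=2\varrho$. Since $\gamma((\log D_x)_+)\le1$, we get $\gamma((\log D_x)_-)\le2\varrho+1$. By Jensen's inequality, $\gamma(D_x\wedge D_{x'})\ge e^{-4\varrho-2}$. The Markov property completes the proof.
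\end{proof}

\section{Lyapunov stability}\label{sec4}

\subsection{A Lyapunov function}
Entropy is not continuous in total variation, so it cannot absorb learning errors directly. We use instead the truncated drift error
$$
V_u(P):=\frac1{2\eps}\int_0^{1-u}\EE\big|m_t^P(Z_t)-m^\star_t(Z_t)\big|^2\frac{dt}{(1-t)^2},\qquad 0\le u\le\tfrac12,
$$
where $Z$ is built on $P$. It is defined whatever the marginals of $P$ are.

\begin{lem}\label{lemLip}
For $u>0$ we have $V_u\le2R^2/(\eps u)$ and $|V_u(P)-V_u(Q)|\le8R^2\,\tv{P-Q}/(\eps u)$.
\end{lem}

\begin{proof}
The expectation in $V_u(P)$ is at most $4R^2$. It equals the supremum, over $|g|\le2R$, of
$$
\EE\big[2\ip{Y-m^\star_t(Z_t)}{g(Z_t)}-|g(Z_t)|^2\big].
$$
The integrand takes values in $[-12R^2,4R^2]$, and the law of $(Y,Z_t)$ is the image of $P$ under a fixed Markov kernel.
\end{proof}

The following dissipation estimate is proved in the appendices.

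\begin{prop}\label{propI}
Assume {\rm(L)} or {\rm(B)}. There is $t\in\,]0,1[$ such that every $P\in\Pi(\mu,\nu)$ with $\Ent(P\,|\,\PP)<\infty$ satisfies $I(X;Y\,|\,Z_t)\ge c\Ent(P\,|\,\PP)$.
\end{prop}

For such a $P$, the quantity $\Ent(P\,|\,\PP)$ is the relative entropy between the laws of the paths $Z$ built on $P$ and on $\PP$. Formula \eqref{gir} with $T\uparrow1$, and the orthogonality of conditional expectations, give
\begin{equation}\label{pyth}
\Ent(P\,|\,\PP)=V_0(P)+\mathcal N(P),\qquad\mathcal N(P):=\frac1{2\eps}\int_0^1\EE\big|\EE[Y|X,Z_t]-m_t^P(Z_t)\big|^2\frac{dt}{(1-t)^2}.
\end{equation}
This is the Pythagorean identity of \cite{pel,shi}. By \eqref{gir}, $\mathcal N(P)$ is the entropy of the law of $Z$ with respect to the law of the Markov process $\xi$ that defines $\Fa P$. Since $\xi_0$ and $\xi_1$ are independent given $\xi_t$, we have $\mathcal N(P)\ge I(X;Y\,|\,Z_t)$. Therefore
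\begin{equation}\label{drift}
V_u(P)\le(1-c)\Ent(P\,|\,\PP)\qquad\text{for }P\in\Pi(\mu,\nu).
\end{equation}

The next lemma closes the loop. Its point is that the distance from $\Fa P$ to $P'$ depends only on the error in the marginals, so it is not amplified from one step to the next.

\begin{lem}\label{lemC}
Let $L$ and $\Gamma$ be as in Theorem~\ref{thO}, and let $0<u\le1/2$. Let $P$ be a probability on $\RR^d\times\BB$ with $\int|x|^2dP\le L^2$ and marginals within $\eta$ of $\mu$ and $\nu$. Then there is $P'\in\Pi(\mu,\nu)$ such that
$$
\tv{P'-\Fa P}\le2\eta,\qquad\Ent(P'\,|\,\PP)\le V_u(P)+C\,\Gamma(\sqrt u+\sqrt\eta).
$$
\end{lem}

\begin{proof}
Let $\xi$ be the diffusion that defines $\Fa P$. Set $X=\xi_0$, $Y=\xi_1$, $\bar Z=\xi_{1-u}/(1-u)$ and $w=u/(1-u)\le2u$. Using maximal couplings and independent randomness, draw $X'\sim\mu$ from $X$ and $Y'\sim\nu$ from $Y$. Let $P'$ be the law of $(X',Y')$. The first claim is immediate. Since $X',X,\bar Z,Y,Y'$ is a Markov chain,
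\begin{equation}\label{c1}
\Ent(P'\,|\,\PP)=I(X';Y')-\EE\,\ell(X',Y')\le I(X;\bar Z)-\EE\,\ell(X',Y').
\end{equation}

Consider \eqref{sde} with predictor $m^\star$, started at $x$. For that process the variable $\bar Z$ is distributed as $y+wx+N(0,\eps wI)$, with $y$ drawn from $e^{\ell(x,y)}\nu(dy)$. Expanding the square shows that its law is $e^{\ell_w(x,z)}\pi(dz)$. Here $\pi$ is a probability that does not depend on $x$, and
$$
\ell_w(x,z)=\frac{\ip xz}\eps-\frac{w|x|^2}{2\eps}-\varphi(x)-\Psi(z),\qquad
\Psi(z)=\log\int e^{\ip xz/\eps-w|x|^2/(2\eps)-\varphi(x)}\mu(dx).
$$
The function $\ell_w$ grows at most quadratically. Data processing and \eqref{gir} now give
\begin{equation}\label{c2}
I(X;\bar Z)\le\EE\Ent\big(\mathrm{Law}(\bar Z\,|\,X)\,\big|\,\pi\big)\le V_u(P)+\EE\,\ell_w(X,\bar Z).
\end{equation}

Let $T(y)$ and $T_2(y)$ be the means of $x$ and $|x|^2$ under the probability $e^{\ell(x,y)}\mu(dx)$. Jensen's inequality for this probability gives $\Psi(z)-\psi(y)\ge\ip{T(y)}{z-y}/\eps-wT_2(y)/(2\eps)$. Moreover $\ell(\cdot,y)$ is $(2R/\eps)$-Lipschitz. Hence
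$$
\ell_w(X,\bar Z)-\ell(X',Y')\le\frac1\eps\ip{X-T(Y')}{\bar Z-Y'}+\frac w{2\eps}T_2(Y')+\frac{2R}\eps|X-X'| .
$$
Since $Y'\sim\nu$, we have $\Vert X-T(Y')\Vert_2\le2L$ and $\EE T_2(Y')\le L^2$. The Cauchy--Schwarz inequality gives $\EE|X-X'|\le2L\sqrt\eta$. Finally, by \eqref{incr},
$$
\Vert\bar Z-Y'\Vert_2\le2u(L+2R)+6\sqrt{\eps du}+2R\sqrt\eta .
$$
Inserting these bounds into \eqref{c1} and \eqref{c2} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thO}}
Replace $\eta$ by $\eta+e^{-cn}$. Since $\Gamma/c\ge1$, we may then assume $e^{-cn}\le\eta\le1/3$. Take $u=\eta^{2/3}\le1/2$, and let $Q_k'$ be the coupling that Lemma~\ref{lemC} associates with $Q_k$. Then $\tv{Q_{k+1}-Q'_k}\le3\eta$. Lemma~\ref{lemLip}, \eqref{drift} and Lemma~\ref{lemC} give, for $k<n$,
$$
V_u(Q_{k+1})\le V_u(Q_k')+\frac{24R^2\eta}{\eps u}\le(1-c)V_u(Q_k)+C\,\Gamma\eta^{1/3}.
$$
As $V_u(Q_0)\le2\Gamma\eta^{-2/3}$ and $e^{-cn}\le\eta$, we obtain $V_u(Q_n)\le C\Gamma\eta^{1/3}/c$. By Lemma~\ref{lemC} the same bound holds for $\Ent(Q_n'\,|\,\PP)$. We conclude with Pinsker's inequality and $\tv{Q_{n+1}-Q_n'}\le3\eta$. \qed

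\subsection{Proof of Theorem~\ref{thL}}
Apply \eqref{sdpi} to $Q=\Fa P_{2n}$, whose marginals are $(\mu_n,\nu)$. Since $\mu K_n=\nu_n$, there is $c_1=\kappa^3/C$ such that
$$
\Ent(\nu\,|\,\nu_n)\le(1-c_1)\Ent(\mu_n\,|\,\mu)+2\delta^2 .
$$
In particular $\nu\ll\nu_n$, so $B_n^\circ$ is determined $\nu$-almost everywhere. Because $\Fa$ preserves marginals, $\nu_nB_n^\circ=\mu$. Data processing and the chain rule give
$$
\Ent(\mu_{n+1}\,|\,\mu)\le\Ent(\nu\times B_n\,|\,\nu_n\times B_n^\circ)\le\Ent(\nu\,|\,\nu_n)+\delta^2 .
$$
Induction proves \eqref{marg}. Talagrand's inequality gives $\int|x|^2d\mu_n\le(2d+4\Ent(\mu_n\,|\,\mu))/\alpha$, so every projection is well defined.

The triangle inequality and Pinsker's inequality give
\begin{equation}\label{steps}
\tv{P_{2j+1}-\Fa P_{2j}}\le\tv{\mu_j-\mu}+\delta,\qquad\tv{P_{2j+2}-\Fa P_{2j+1}}\le\tv{\nu_j-\nu}+\delta .
\end{equation}
By \eqref{marg}, the sequence $P_{\lfloor n/2\rfloor},\dots,P_n$ satisfies the total variation hypotheses of Theorem~\ref{thO} with
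$$
\eta=C\big(\delta\kappa^{-3/2}+\sqrt{H_0}\,e^{-\kappa^3n/C}\big).
$$
If $\eta>1$ or $n\le3$, then \eqref{main} is trivial. Otherwise the entropies $\Ent(\mu_j\,|\,\mu)$ along this sequence are at most $1$, and we may take $L^2=6d/\alpha$. Theorem~\ref{thO} then gives \eqref{main}. \qed

\subsection{Proofs of Theorem~\ref{thB} and Corollary~\ref{corT}}
Under $\mathcal E'(\delta)$ the bounds \eqref{steps} still hold. Moreover $\tv{\mu_nK_n-\nu}\le\delta$ and $\tv{\nu_nB_n-\mu}\le\delta$. Hence
$$
\tv{\nu_n-\nu}\le(1-\beta)\tv{\mu_n-\mu}+\delta,\qquad\tv{\mu_{n+1}-\mu}\le\tv{\nu_n-\nu}+\delta .
$$
This always holds with $\beta=0$. Under the assumptions of Theorem~\ref{thB} it holds with $\beta=e^{-4\varrho-2}$, by Lemma~\ref{lemD}.

For Theorem~\ref{thB}, apply Theorem~\ref{thO} to $P_{\lfloor n/2\rfloor},\dots,P_n$ with $L=R_0$ and $\eta=C(\delta/\beta+e^{-\beta n/4})$. For Corollary~\ref{corT}, the marginals of $P_k$ are within $k\delta$ of the targets. Apply Theorem~\ref{thO} to $P_0,\dots,P_n$ with $\eta=n\delta$. \qed

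\section{Some illustrations}\label{sec5}

\subsection{Learned Sinkhorn transitions}
Let $d=\eps=1$, $\mu=N(0,1)$ and $\nu=\frac12(\delta_{-R}+\delta_R)$. Let $P_0$ be the reference coupling, that is, the law of $(Y+N(0,1),Y)$.

\begin{prop}\label{propS}
For large $R$ there is a predictor $m$, whose excess risk \eqref{risk} for $P_0$ is at most $R^2e^{-R^2/8}$, such that $P_1=\mu\times K^m$ belongs to $\Pi(\mu,\nu)$ and $\tv{P_1-\PP}\ge1/5$.
\end{prop}

\begin{proof}
By symmetry $\psi(R)=\psi(-R)$, so $m^{P_0}_t(z)=m^\star_t(z)=R\tanh(Rz/(1-t))$. Let $m_t(z)=0$ if $t\le1/2$ and $|z|\le R/2$, and let $m=m^\star$ elsewhere. Under $P_0$ we have $Z_t=Y+N(0,1-t)$. Hence $|Z_t|\le R/2$ has probability at most $e^{-R^2/8}$, which bounds the excess risk.

After time $1/2$ the drift is exact, so $\xi_1\in\{-R,R\}$. By symmetry $\mu K^m=\nu$. As $R\to\infty$, with probability tending to one, $\xi_{1/2}=(X+X')/2$ for an independent standard Gaussian $X'$, and $\xi_1$ has the sign of $\xi_{1/2}$. Thus $P_1(xy<0)\to1/4$, whereas $\PP(xy<0)\to0$.
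\end{proof}

Since $P_1$ has the prescribed marginals, all later exact Sinkhorn steps leave it unchanged. In contrast, $H_0\le R^2/2$ in this example. By Theorem~\ref{thL}, bridge matching from $P_0$ comes within $R^Ce^{-R^2/96}$ of $\PP$ after $R^C$ iterations and stays there. This holds even if an error of the same size is made at every step.

\subsection{Two bounded marginals}\label{slow}
Let $\mu$ be uniform on $\{\pm R_0e_1\}$ and $\nu$ uniform on $\{\pm Re_2\}$ in $\RR^2$, so that $\PP=\mu\otimes\nu$. Let $s=t/(\eps(1-t))$ and $v=sR^2$. The signs of the coordinates of $Z_t$ identify $Y$ with error probability at most $\frac12e^{-v/2}$, and $X$ with error probability at most $\frac12e^{-\varrho^2/(2v)}$. The expectation in $\mathcal N(P)$ is at most $4R^2$ times the smaller of these probabilities. Hence, for every $P\in\Pi(\mu,\nu)$,
$$
2\tv{P-\Fa P}^2\le\mathcal N(P)\le\int_0^\infty e^{-\max(v,\varrho^2/v)/2}\,dv\le(\varrho+2)e^{-\varrho/2}.
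$$
A deterministic coupling is at distance $1/2$ from $\PP$. The exact algorithm needs at least of order $e^{\varrho/4}/\sqrt{\varrho+2}$ steps to halve this distance. Polynomial estimates therefore require some assumption on the prior.

\subsection{Ornstein--Uhlenbeck references}
Suppose that the data are noised by $d\zeta_t=-\zeta_t\,dt+\sqrt2\,dW_t$ on $[0,T]$ and that the prior is $N(0,I)$. The process $e^t\zeta_t$ is a time-changed Brownian motion, and this deterministic transformation commutes with bridges and Markovian projections. Theorem~\ref{thL} thus applies with $\eps=e^{2T}-1$ and $\alpha=e^{-2T}$. This gives $\kappa=4\sinh^2T/(4\sinh^2T+R^2)$, for every horizon $T>0$.

\appendix

\section{Entropy dissipation under Condition (L)}

For a coupling $P$, let $G(P)$ be its entropy with respect to the Schr\"odinger bridge between its own marginals. By \eqref{bridge},
\begin{equation}\label{Gvar}
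G(P)=I_P(X;Y)-\EE_P\ip XY/\eps+\max_Q\big\{\EE_Q\ip XY/\eps-I_Q(X;Y)\big\},
\end{equation}
where $Q$ ranges over couplings with the same marginals as $P$. We first show that $G$ decreases slowly under Eldan's stochastic localization \cite{eldan} of the prior. We then prove the dissipation estimate for the localized couplings, where it is easy.

\subsection{A variance inequality}
The next lemma is an instance of Cordero-Erausquin's Brascamp--Lieb inequality for matrix weights \cite{cordero}. The positivity that it uses is a real form of the Nakano semipositivity of the tangent bundle of projective space. We give a direct proof by H\"ormander's method.

\begin{lem}\label{lemV}
Let $X$ be $\alpha$-strongly log-concave in $\RR^k$. Given $X=x$, let $J\in\{1,\dots,N\}$ have law $S_x(j)\propto e^{a_j+\ip{v_j}x}$. Then, for all $f_1,\dots,f_N\in\RR^k$,
$$
\min_{b\in\RR^N}\EE\Var\big(\ip{f_J}X-b_J\,\big|\,X\big)\le\alpha^{-1}\,\EE\Var(f_J\,|\,X).
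$$
\end{lem}

\begin{proof}
The quadratic form in $b$ is positive definite modulo constants. Both sides therefore pass to the limit when the law $e^{-U}$ of $X$ is convolved with a vanishing Gaussian, and we may assume $U$ smooth. The joint density of $(J,X)$ is $e^{-U_j(x)}$, with $\nabla^2U_j=\nabla^2U+\mathrm{Cov}(v_J\,|\,X=x)$.

For $\phi\in C_c^\infty(\RR^k;\RR^N)$, set
$$
w_j=\nabla\phi_j-\EE[\nabla\phi_J\,|\,X=\cdot\,],\qquad\mathcal L\phi=-\operatorname{div}w_J+\ip{\nabla U_J}{w_J}.
$$
Integration by parts gives $\EE[h\,\mathcal L\phi]=\EE\ip{\nabla h_J}{w_J}$ for smooth $h=(h_j)$. Thus $\mathcal L\phi$ is orthogonal to functions of $J$ and to functions of $X$. It also gives
$$
\EE(\mathcal L\phi)^2=\EE\big[\tr\big((Dw_J)^2\big)+\ip{\nabla^2U_J\,w_J}{w_J}\big].
$$
Put $\bar v=v_J-\EE[v_J\,|\,X]$ and $w=w_J$, and let $(\bar v',w')$ be a conditionally independent copy given $X$. Differentiating $\sum_jS_x(j)w_j(x)=0$ gives $\EE[Dw_J\,|\,X]=-\EE[w\bar v^{\top}\,|\,X]$. The matrix $Dw_J-\EE[Dw_J\,|\,X]$ is symmetric. Hence $\EE\tr((Dw_J)^2)\ge\EE[\ip w{\bar v'}\ip{w'}{\bar v}]$, and
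$$
\EE(\mathcal L\phi)^2\ge\alpha\,\EE|w|^2+\tfrac12\,\EE\big(\ip w{\bar v'}+\ip{w'}{\bar v}\big)^2\ge\alpha\,\EE|w|^2 .
$$
For $h=\ip{f_J}X$ we deduce
$$
(\EE[h\,\mathcal L\phi])^2=\big(\EE\ip{f_J-\EE[f_J|X]}w\big)^2\le\alpha^{-1}\,\EE\Var(f_J\,|\,X)\;\EE(\mathcal L\phi)^2 .
$$

It remains to show that any $h\in L^2$ orthogonal to all $\mathcal L\phi$ has the form $b_J+g(X)$. View $h$ as a function of $x$ with values in $\RR^N$ modulo constant vectors. It solves $\sum_i\partial_i(\mathsf g\,\partial_ih)=0$ in the sense of distributions, where $\mathsf g=e^{-U}(\operatorname{diag}S_x-S_xS_x^\top)$ is smooth and positive definite on that quotient. By elliptic regularity $h$ is smooth. Testing with $\phi=\chi^2h$, for a cutoff $\chi$, gives
$$
\EE[\chi^2\Var(\nabla h_J\,|\,X)]\le4\,\EE[|\nabla\chi|^2\Var(h_J\,|\,X)] .
$$
Letting $\chi\uparrow1$ with $\Vert\nabla\chi\Vert_\infty\to0$ shows that $h$ is constant in the quotient.
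\end{proof}

Now suppose that $Y=y_J$ takes finitely many values, with probabilities $q_j>0$, and put $v_j=y_j/\eps$. Let $\mathsf H$ be Shannon entropy. By the Gibbs variational principle,
$$
\Phi(v):=\min_{a\in\RR^N}\Big\{\int\log\sum_je^{a_j+\ip{v_j}x}\,\mu(dx)-\sum_jq_ja_j\Big\}=\max_Q\big\{\EE_Q\ip{v_J}X+\mathsf H_Q(J\,|\,X)\big\},
$$
where $Q$ ranges over couplings of $\mu$ and $q$. The minimizer is unique modulo constants. It is smooth in the parameters by the implicit function theorem, and it defines the bridge. We denote expectations under the bridge by $\EE_\star$. By \eqref{Gvar}, $G(P)=\Phi(v)-\EE_P\ip{v_J}X-\mathsf H_P(J\,|\,X)$.

\begin{lem}\label{lemT}
If $\mu$ is $\alpha$-strongly log-concave, then for every coupling $P$ of $\mu$ and $q$ and all $f_j\in\RR^d$,
$$
\EE_P\ip{f_J}X-\EE_\star\ip{f_J}X\le G(P)+\frac1{2\alpha}\EE_\star\Var_\star(f_J\,|\,X).
$$
\end{lem}

\begin{proof}
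Let $\omega(\tau)=\sqrt{\tau(1-\tau)}$. Define $\Lambda(\tau)$ like $\Phi$, but for the law $\mu\otimes N(0,I/\alpha)$ of a pair $(X,X')$ and the vectors $(v_j+\tau f_j,\omega f_j)$. Then $\Lambda$ is continuous on $[0,1]$, with $\Lambda(0)=\Phi(v)$ and $\Lambda(1)=\Phi(v+f)$.

Let $\EE_\tau$ refer to the optimal coupling at $\tau$, and set $\Sigma_\tau=\EE_\tau\Var_\tau(f_J\,|\,X,X')$. Gaussian integration by parts gives $\EE_\tau\ip{f_J}{X'}=\omega\Sigma_\tau/\alpha$. Differentiating the minimum, for $0<\tau<1$,
\begin{align*}
\Lambda'&=\EE_\tau\ip{f_J}X+\omega\omega'\,\Sigma_\tau/\alpha,\\
\Lambda''&=\min_b\EE_\tau\Var_\tau\big(\ip{f_J}{X+\omega'X'}-b_J\,\big|\,X,X'\big)+\omega\omega''\,\Sigma_\tau/\alpha .
\end{align*}
Lemma~\ref{lemV}, applied to the vectors $(f_j,\omega'f_j)$, gives $\Lambda''\le(1+\omega'^2+\omega\omega'')\Sigma_\tau/\alpha=0$. Since $\omega\omega'\to1/2$ as $\tau\to0$, concavity yields
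$$
\Phi(v+f)-\Phi(v)\le\EE_\star\ip{f_J}X+\Sigma_0/(2\alpha).
$$
The left side is at least $\EE_P\ip{f_J}X-G(P)$, by the maximum formula for $\Phi(v+f)$.
\end{proof}

\subsection{Localization}
Let $\theta_s=sX+W_s$, with $W$ a Brownian motion independent of $(X,Y)\sim P$. Given $\theta$ up to time $s$, the law of $X$ is $\mu_{s,\theta_s}$, where $\mu_{s,\theta}\propto e^{\ip\theta x-s|x|^2/2}\mu$. This measure is $(\alpha+s)$-strongly log-concave. The conditional law of $Y$ given $X$ is unchanged. Let $P^s$ be the resulting random coupling.

The next lemma is an integrated relative of the projected log-Sobolev inequality of Conforti, Lacker and Pal \cite{clp}. Its use of translations recalls the matrix differential inequality of Milman and Neeman \cite{mn}.

\begin{lem}\label{lemL}
Under {\rm(L)}, $\EE\,G(P^s)\ge\dfrac\alpha{\alpha+s}\,G(P)$ for every $P\in\Pi(\mu,\nu)$ and $s\ge0$.
\end{lem}

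\begin{proof}
Quantize $Y$ along nested finite partitions of $\BB$ whose mesh tends to zero. In \eqref{Gvar} the mutual information converges monotonically. The two other terms change by at most the mesh times $\EE|X|/\eps$. The same is true conditionally on $\theta_s$. We may therefore assume $Y=y_J$.

Let $p_x$ be the law of $J$ given $X=x$. Let $S^a_x(j)\propto e^{a_j+\ip{v_j}x}$, with $a$ restricted to $\sum_ja_j=0$. Set
$$
\mathsf u(s,\theta,a)=\int\Ent(p_x\,|\,S_x^a)\,\mu_{s,\theta}(dx),\qquad g(s,\theta)=\min_a\mathsf u(s,\theta,a).
$$
Then $G(P^s)=g(s,\theta_s)$, and $g$ is smooth by the implicit function theorem. The process $\theta$ is a diffusion with generator $\mathcal A=\partial_s+\ip{\int x\,d\mu_{s,\theta}}{\nabla_\theta}+\frac12\Delta_\theta$. For fixed $a$ we have $\mathcal A\mathsf u=0$, because $\mathsf u(s,\theta_s,a)$ is a martingale. Differentiating the minimum gives
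$$
\mathcal Ag=-\frac12\sum_{i=1}^d\ip{D_i}{A^{-1}D_i},\qquad D_i=\partial_{\theta_i}\nabla_a\mathsf u=\int x_i\,(S^a_x-p_x)\,d\mu_{s,\theta},\qquad A=\nabla_a^2\mathsf u,
$$
all evaluated at the minimizer. Here $\ip b{Ab}=\EE_\star\Var_\star(b_J\,|\,X)$ for the localized bridge.

Apply Lemma~\ref{lemT} to $\mu_{s,\theta}$, choosing $-(\alpha+s)A^{-1}D_i$ as the vector of $i$-th coordinates of the $f_j$. This gives $\sum_i\ip{D_i}{A^{-1}D_i}\le2g/(\alpha+s)$. Hence $(\alpha+s)g(s,\theta_s)$ is a local submartingale. It is a true submartingale, because $0\le g(s,\theta_s)\le\mathsf u(s,\theta_s,0)$ and the upper bound is a uniformly integrable martingale.
\end{proof}

\subsection{Gaussian channels}
The following bounds are a case of the entropic stability of Chen and Eldan \cite{ce}.

\begin{lem}\label{lemG}
Let $\gamma=N(0,I/s)$. Then $\Ent(q*\gamma\,|\,\pi*\gamma)\le\lambda\Ent(q\,|\,\pi)$, where $\lambda=s/(\beta+s)$ if $\pi$ is $\beta$-strongly log-concave, and $\lambda=1-e^{-sR^2}$ if $\pi$ is carried by a ball of radius $R$.
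\end{lem}

\begin{proof}
Let $D(r)$ be the relative entropy between the laws of $\theta_r=rX+W_r$ for $X\sim q$ and for $X\sim\pi$. Let $q_r$ and $\pi_r$ be the two posteriors given $\theta_r$. The chain rule gives $\EE_q\Ent(q_r\,|\,\pi_r)=\Ent(q\,|\,\pi)-D(r)$. Girsanov's theorem gives $D'(r)=\frac12\EE_q|\int x\,dq_r-\int x\,d\pi_r|^2$. By Talagrand's or Pinsker's inequality, $D'\le k(r)(\Ent(q\,|\,\pi)-D)$, with $k(r)=1/(\beta+r)$ or $k(r)=R^2$ respectively. Integrating over $[0,s]$ proves both bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{propI} under (L)}
Given $X$, the variable $Z_t$ is a Gaussian observation of $Y$ with precision $s=t/(\eps(1-t))$. Given $Y$, it is a Gaussian observation of $X$ with precision $s'=1/(\eps^2s)$. Choose $t$ so that $s=1/(4R^2)$, and hence $s'=4R^2/\eps^2$.

First let $Q$ be any coupling with $G(Q)<\infty$, whose first marginal is $s'$-strongly log-concave and whose second marginal is carried by $\BB$. Denote by $E_{XZ}$, $E_{YZ}$ and $E_Z$ the entropies of the laws of $(X,Z_t)$, $(Y,Z_t)$ and $Z_t$ under $Q$, relative to their laws under the bridge of $Q$. Under that bridge, $X$ and $Y$ are independent given $Z_t$. The chain rule therefore gives
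$$
I_Q(X;Y\,|\,Z_t)=G(Q)-E_{XZ}-E_{YZ}+E_Z .
$$
The bridge's conditional laws of $X$ given $Y$ are $s'$-strongly log-concave, because its potential $\varphi$ is convex. Lemma~\ref{lemG} gives $E_{YZ}\le G(Q)/2$ and $E_{XZ}\le G(Q)/4$. Hence $I_Q(X;Y\,|\,Z_t)\ge G(Q)/4$. This step is an entropic form of Garland's local-to-global argument \cite{garland}.

Now take $Q=P^{s'}$. We have $G(Q)<\infty$ almost surely, since $I(X;Y\,|\,\theta_{s'})\le I(X;Y)<\infty$. The variable $\theta_{s'}$ is independent of $(Y,Z_t)$ given $X$. Using Lemma~\ref{lemL},
$$
I(X;Y\,|\,Z_t)\ge I(X;Y\,|\,Z_t,\theta_{s'})\ge\tfrac14\EE\,G(P^{s'})\ge\frac{\alpha}{4(\alpha+s')}\,G(P)\ge\frac\kappa{16}\,G(P).\eqno\qed
$$

\section{Entropy dissipation under Condition (B)}

We use a bounded perturbation argument of Holley--Stroock type \cite{bgl}. For finite measures let $D(p\,|\,q)=\int(p\log(p/q)-p+q)$. The integrand is nonnegative. So multiplying both measures by a weight multiplies $D$ by a factor between the infimum and the supremum of that weight.

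Let $\widetilde P=e^{-\ip xy/\eps}P/\mathcal Z$ be normalized, with marginals $\widetilde\mu$ and $\widetilde\nu$. Let $Q=\mathcal Z\,e^{\ip xy/\eps}\,\widetilde\mu\otimes\widetilde\nu$. The function $\log(dQ/d\PP)$ is a sum of a bounded function of $x$ and a bounded function of $y$. Hence $D(P\,|\,Q)=\Ent(P\,|\,\PP)+D(\PP\,|\,Q)$, and
\begin{equation}\label{b1}
I_{\widetilde P}(X;Y)\ge e^{-\varrho}\,D(P\,|\,Q)/\mathcal Z\ge e^{-\varrho}\Ent(P\,|\,\PP)/\mathcal Z .
\end{equation}

Choose $t$ so that $sR^2=s'R_0^2=\varrho$, with $s$ and $s'$ as above. Let $Z'=(1-t)X-tY+N(0,\eps t(1-t)I)$, with independent noise. The pair $(Z_t,Z')$ is equivalent to independent Gaussian observations of $X$ and $Y$ with precisions $2s'$ and $2s$. By Lemma~\ref{lemG}, conditioning on each of them in turn keeps at least a fraction $e^{-2\varrho}$ of the mutual information. Thus
\begin{equation}\label{b2}
I_{\widetilde P}(X;Y\,|\,Z_t,Z')\ge e^{-4\varrho}I_{\widetilde P}(X;Y).
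\end{equation}

Finally, $I_P(X;Y\,|\,Z_t)$ is the divergence $D$ between the law of $(X,Y,Z_t)$ and a measure that is a product in $(x,y)$ for each value of $Z_t$. Multiply both by $e^{-\ip xy/\eps}/\mathcal Z$ and by the density of $Z'$ given $(x,y)$. The first becomes the law of $(X,Y,Z_t,Z')$ under $\widetilde P$. The second remains a conditional product, because the cross term in the density of $Z'$ is $e^{\ip xy/\eps}$. Conditional mutual information is the minimum of $D$ over conditional products, so
\begin{equation}\label{b3}
I_{\widetilde P}(X;Y\,|\,Z_t,Z')\le e^{\varrho}\,I_P(X;Y\,|\,Z_t)/\mathcal Z .
\end{equation}
Together, \eqref{b1}, \eqref{b2} and \eqref{b3} prove Proposition~\ref{propI} with $c=e^{-6\varrho}$. \qed

\begin{thebibliography}{99}
\bibitem{adm} O. D. Akyildiz, P. Del Moral, J. Miguez. On the contraction properties of Sinkhorn semigroups. arXiv preprint, 2025.
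\bibitem{bgl} D. Bakry, I. Gentil, M. Ledoux. {\em Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{bs} G. Brunick, S. Shreve. Mimicking an It\^o process by a solution of a stochastic differential equation. {\em Ann. Appl. Probab.} 23, 2013.
\bibitem{chen} S. Chen, S. Chewi, J. Li, Y. Li, A. Salim, A. Zhang. Sampling is as easy as learning the score. ICLR, 2023.
\bibitem{ce} Y. Chen, R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. FOCS, 2022.
\bibitem{ccgt} A. Chiarini, G. Conforti, G. Greco, L. Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. arXiv:2412.09235.
\bibitem{cdv} L. Chizat, A. Delalande, T. Va\v skevi\v cius. Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. {\em Math. Program.}, 2025.
\bibitem{clp} G. Conforti, D. Lacker, S. Pal. Projected Langevin dynamics and a gradient flow for entropic optimal transport. arXiv:2309.08598.
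\bibitem{cordero} D. Cordero-Erausquin. On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities. arXiv:1801.04862.
\bibitem{dsb} V. De Bortoli, J. Thornton, J. Heng, A. Doucet. Diffusion Schr\"odinger bridge with applications to score-based generative modeling. NeurIPS, 2021.
\bibitem{dj} P. Del Moral, A. Jasra. New trends in the stability of Sinkhorn semigroups. arXiv:2601.12633.
\bibitem{ddd} G. Deligiannidis, V. De Bortoli, A. Doucet. Quantitative uniform stability of the iterative proportional fitting procedure. arXiv:2108.08129.
\bibitem{eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\em Geom. Funct. Anal.} 23, 2013.
\bibitem{garland} H. Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. {\em Ann. of Math.} 97, 1973.
\bibitem{gcd} M. Gentiloni Silveri, G. Conforti, A. Durmus. Exponential convergence guarantees for iterative Markovian fitting. NeurIPS, 2025. arXiv:2510.20871.
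\bibitem{gross} L. Gross. Logarithmic Sobolev inequalities. {\em Amer. J. Math.} 97, 1975.
\bibitem{kho} S. Kholkin, G. Ksenofontov, D. Li, N. Kornilov, N. Gushchin, A. Suvorikova, A. Kroshnin, E. Burnaev, A. Korotin. Diffusion \& adversarial Schr\"odinger bridges via iterative proportional Markovian fitting. arXiv:2410.02601.
\bibitem{mn} E. Milman, J. Neeman. The Gaussian double-bubble and multi-bubble conjectures. {\em Ann. of Math.} 195, 2022.
\bibitem{nutz} M. Nutz. {\em Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2021.
\bibitem{pel} S. Peluchetti. Diffusion bridge mixture transports, Schr\"odinger bridge problems and generative modeling. {\em J. Mach. Learn. Res.} 24, 2023.
\bibitem{rio} E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. {\em J. Theoret. Probab.} 22, 2009.
\bibitem{shi} Y. Shi, V. De Bortoli, A. Campbell, A. Doucet. Diffusion Schr\"odinger bridge matching. NeurIPS, 2023.
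\bibitem{sk} K. Sokolov, A. Korotin. Exponential convergence rate for iterative Markovian fitting. arXiv:2508.02770.
\end{thebibliography}

\end{document}
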